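\documentclass{amsart}
\usepackage{amssymb}
\usepackage{tikz}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{problem}{Problem}

\newcommand{\vv}[1]{\langle #1\rangle}
\newcommand{\M}{\mathbf{M}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\lft}{\mathrel{\lambda}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\J}{J}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Con}{Con}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\cl}{cl}

\begin{document}

\title{Congruence lattices of $2$-modular lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 1999, G. Gr\"atzer and F. Wehrung introduced $n$-modular lattices; the
$1$-modular lattices are the modular ones. They proved that every finite
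distributive lattice $D$ is the congruence lattice of a finite planar
$3$-modular lattice, and asked whether $3$ can be lowered to $2$.

We prove that it can. If $D$ has $m$ join-irreducible elements, then $D$ is the
congruence lattice of a planar lattice $L$ with $O(m^2)$ elements such that both
$L$ and its dual are $2$-modular. Neither the number $2$ nor the order of
magnitude of the size can be improved. With $O(m^3)$ elements, we represent $D$
by a planar \emph{semimodular} $2$-modular lattice.

We add two results on varieties. The balanced triples of $L$ form a lattice for
all $L$ in a variety $\V$ only if $\V$ is $n$-modular for some $n$; this is the
converse of a theorem of Gr\"atzer and Wehrung. Finally, solving another of
their problems, we show that exactly three lattice varieties are closed under
tensor product.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

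G. Gr\"atzer and F. Wehrung \cite{GW} proposed the following way to measure how
far a lattice $L$ is from being modular. A triple $\vv{x,y,z}\in L^3$ is
\emph{balanced} if its three pairwise meets are equal. The balanced triples form
a poset $M_3[L]$, and they are the fixed points of the isotone map
\[
 \vv{x,y,z}\mapsto\vv{x,y,z}^{(1)}
 =\vv{x\vee(y\wedge z),\ y\vee(x\wedge z),\ z\vee(x\wedge y)}.
\]
Write $\vv{x,y,z}^{(n)}$ for the $n$-th iterate, $n>0$. The lattice $L$ is
\emph{$n$-modular} if $\vv{x,y,z}^{(n)}$ is always balanced, and the least such
$n$ is the \emph{modularity rank} of $L$. The $n$-modular lattices form a
variety $\M_n$, and $\M_1$ consists of the modular lattices. For $L\in\M_n$, it
is proved in \cite{GW} that $M_3[L]$ is a lattice and a congruence-preserving
extension of $L$.

By a theorem of R. P. Dilworth, a finite distributive lattice $D$ is isomorphic
to $\Con L$ for some finite lattice $L$. Unless $D$ is Boolean, $L$ cannot be
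modular. How close to modular can it be?

Let $m$ be the number of join-irreducible elements of $D$. G. Gr\"atzer,
H. Lakser, and E. T. Schmidt constructed a planar $L$ of size $O(m^2)$ in
\cite{GLS95}, and a planar semimodular $L$ of size $O(m^3)$ in \cite{GLS98}.
G. Gr\"atzer and E. Knapp \cite{GK3} made the latter rectangular; see also
G. Gr\"atzer and E. T. Schmidt \cite{GS}. The lattice of \cite{GLS95} is
$3$-modular, by \cite[Theorem~7]{GW}. Problem~4 of \cite{GW} asks for a finite
$2$-modular $L$, planar if possible. Later, F. Wehrung \cite{fW02} settled the
finiteness question in Problem~6 of \cite{GW} by constructing an infinite
three-generated $2$-modular lattice. As far as we know, the bound $3$ has not
been improved.

Our main result, Theorem~\ref{T:main}, solves Problem~4 while keeping both
planarity and the size $O(m^2)$; moreover, the dual of our lattice is also
$2$-modular. We follow \cite{GLS95} in starting from a colored grid and in using
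copies of $M_3$ to link the edges of the same color. The difference lies in how
one color is forced below another. In \cite{GLS95}, this is done by subdividing
edges of the grid, and subdividing an inner edge destroys $2$-modularity, see
the example following Theorem~7 of \cite{GW}. Instead, we \emph{double} an edge,
in the sense of A. Day \cite{aD70}, and turn the resulting square into an $M_3$.

In Section~\ref{S:triples}, we give a sufficient condition for a planar lattice
to be $2$-modular. Section~\ref{S:eyes} collects what we need about turning
squares into copies of $M_3$. The lattice is constructed in
Section~\ref{S:construction}. In Section~\ref{S:con}, we compute its congruences
and show that the result is sharp. In Section~\ref{S:semimodular}, we apply the
same condition to obtain a rectangular $2$-modular representation of size
$O(m^3)$.

The next two sections deal with varieties. In Section~\ref{S:converse}, we prove
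that, for varieties, $n$-modularity is also necessary for the theorem of
\cite{GW} on $M_3[L]$. In Section~\ref{S:tensor}, we determine the varieties
closed under tensor product, which is Problem~1 of \cite{GW}.
Section~\ref{S:discussion} contains a further remark and two problems.

\section{Triples in a planar lattice}\label{S:triples}

The map $\vv{x,y,z}\mapsto\vv{x,y,z}^{(1)}$ commutes with permutations of the
components, so we may list the components in any order. We shall often use that
every triple of the form $\vv{u,u\wedge v,v}$ is balanced. The first lemma was
observed in \cite{GW}.

\begin{lemma}\label{L:comparable}
In any lattice, if two of $x$, $y$, $z$ are comparable, then $\vv{x,y,z}^{(2)}$
is balanced.
\end{lemma}

\begin{proof}
Let $x\leq y$. Then $\vv{x,y,z}^{(1)}=\vv{x\vee(y\wedge z),y,x\vee z}$, and so
$\vv{x,y,z}^{(2)}=\vv{y\wedge(x\vee z),y,x\vee z}$.
\end{proof}

A finite lattice is planar iff it has an order embedding into $\mathbb R^2$,
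ordered componentwise; see K. A. Baker, P. C. Fishburn, and F. S. Roberts
\cite{BFR}. Let $L$ be a finite lattice with such an embedding
$\psi=\vv{\psi_1,\psi_2}$. We say that $x$ is \emph{to the left of} $y$, in
notation, $x\lft y$, if $\psi_1(x)<\psi_1(y)$ and $\psi_2(x)>\psi_2(y)$. Every
three-element antichain can be listed as $x\lft y\lft z$. The following facts
are standard, compare D. Kelly and I. Rival \cite{KR}.

\begin{lemma}\label{L:left}
Let $x\lft y\lft z$.
\begin{enumerate}
\item[(i)] $x\wedge z\leq y$.
\item[(ii)] If $x\leq u$ and $y\nleq u$, then $u\lft y$. If $z\leq v$ and
$y\nleq v$, then $y\lft v$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\psi_1(x\wedge z)\leq\psi_1(x)<\psi_1(y)$ and
$\psi_2(x\wedge z)\leq\psi_2(z)<\psi_2(y)$, which gives (i). In (ii),
$\psi_2(u)>\psi_2(y)$, so $y\nleq u$ forces $\psi_1(u)<\psi_1(y)$. The case of
$v$ is symmetric.
\end{proof}

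With an antichain $x\lft y\lft z$, we associate the elements
\begin{equation}\label{E:oi}
\begin{aligned}
 o&=(x\wedge y)\vee(y\wedge z), &\qquad x'&=x\vee o,\\
 i&=(x\vee y)\wedge(y\vee z), & z'&=z\vee o.
\end{aligned}
\end{equation}
Then $o\leq y\leq i$ and, by Lemma~\ref{L:left}(i),
$\vv{x,y,z}^{(1)}=\vv{x',y,z'}$.

\begin{proposition}\label{P:criterion}
Assume that every antichain $x\lft y\lft z$ of $L$ satisfies the following two
conditions:
\begin{enumerate}
\item[(T1)] $o=y$ or $o\prec y$.
\item[(T2)] If $y$ is below exactly one of $x'$ and $z'$, then
$i\leq y\vee(x'\wedge z')$.
\end{enumerate}
Then $L$ is $2$-modular.
\end{proposition}

\begin{proof}
By Lemma~\ref{L:comparable}, it suffices to prove that $\vv{x',y,z'}^{(1)}$ is
balanced whenever $x\lft y\lft z$.

\emph{Case 1: $y\leq x'$ and $y\leq z'$.} Then
$\vv{x',y,z'}^{(1)}=\vv{x',x'\wedge z',z'}$, which is balanced.

\emph{Case 2: $y\nleq x'$ and $y\nleq z'$.} By (T1),
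$x'\wedge y=y\wedge z'=o$. By Lemma~\ref{L:left}, $x'\lft y\lft z'$, and hence
$x'\wedge z'\leq y$. So $x'\wedge z'=o$, and $\vv{x',y,z'}$ is already balanced.

\emph{Case 3: $y$ is below exactly one of $x'$, $z'$.} Let, say, $y\leq x'$.
Then $x'=x\vee y$ and $y\vee z'=y\vee z$, so
\[
 \vv{x',y,z'}^{(1)}=\vv{x\vee y,\ y\vee(x'\wedge z'),\ y\vee z}.
\]
The middle component is at most $i$, so by (T2) it equals $i$, the meet of the
other two.
\end{proof}

\section{Adding eyes}\label{S:eyes}

A \emph{square} of a finite lattice $K$ is a sublattice
$\{a\wedge b,a,b,a\vee b\}$, with $a\parallel b$, such that $a$ and $b$ are the
only upper covers of $a\wedge b$ and the only lower covers of $a\vee b$. We call
$a$ and $b$ its \emph{corners}. A square is an interval, and it is determined by
its least element, and also by its greatest element.

Choose some squares of $K$. For each of them, add to $K$ a new element $e$, its
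\emph{eye} (the term is from \cite{GK1}), and let $e_*$ and $e^*$ denote the
least and the greatest element of the square. For $x\in K$, put $x_*=x^*=x$. We
order the enlarged set $L$ by
\[
 x\leq y\quad\text{iff}\quad x=y\ \text{ or }\ x^*\leq y_*.
\]
Then $L$ is a lattice, $K$ is a sublattice, and
\begin{equation}\label{E:ops}
 x\wedge y=x_*\wedge y_*,\qquad x\vee y=x^*\vee y^*,
 \qquad\text{for }x\parallel y.
\end{equation}
For an eye $e$, the interval $[e_*,e^*]$ of $L$ is an $M_3$. Covering pairs of
$K$ remain covering pairs in $L$, and the only new ones are
$e_*\prec e\prec e^*$. In particular, the upper covers of $e_*$ in $L$ are $e$
and the two corners.

We call a congruence of $K$ \emph{admissible} if its restriction to each chosen
square is either the equality or the full relation.

\begin{lemma}\label{L:admissible}
Restriction to $K$ is an isomorphism from $\Con L$ onto the poset of admissible
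congruences of $K$.
\end{lemma}

\begin{proof}
Since $M_3$ is simple, the restriction of a congruence $\Phi$ of $L$ is
admissible, and it determines which prime intervals of $L$ are collapsed by
$\Phi$. So restriction is one-to-one. It preserves meets, hence it is an order
embedding.

Let $\Theta$ be admissible. Call an eye \emph{isolated} if $\Theta$ is the
equality on its square. Extend $\Theta$ to an equivalence relation $\equiv$ on
$L$ by making each isolated eye a class of its own and by putting every other
eye $e$ into the class of $e_*$. By duality, it suffices to prove that
$x\equiv y$ implies $x\wedge w\equiv y\wedge w$. We may assume that $x\neq y$.
Then neither $x$ nor $y$ is an isolated eye, and $x_*\equiv y_*$.

Unless $w$ is an isolated eye below $x$, we have
$x\wedge w\equiv x_*\wedge w_*$. Indeed, for $x\parallel w$, this follows from
\eqref{E:ops}; for $x\leq w$, it reads $x\equiv x_*$; and for $w\leq x$, it
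reads $w\equiv w_*$. The same holds for $y$. So we are done unless $w$ is an
isolated eye below one of $x$ and $y$, say, below $x$. In this case,
$w^*\leq x_*$, and so $w^*\wedge y_*\equiv w^*$. Neither of the two lower covers
of $w^*$ in $K$ is congruent to $w^*$. Therefore, $w^*\leq y_*$, and
$x\wedge w=w=y\wedge w$.
\end{proof}

\begin{definition}\label{D:drawing}
A \emph{drawing} of $L$ is a one-to-one map
$\varphi=\vv{\varphi_1,\varphi_2}\colon L\to\mathbb R^2$ with the following
properties:
\begin{enumerate}
\item[(D1)] The restriction of $\varphi$ to $K$ is an order embedding.
\item[(D2)] If $e$ is an eye and $x\in K$, then $\varphi_1(e)\neq\varphi_1(x)$
and $\varphi_2(e)\neq\varphi_2(x)$.
\item[(D3)] If $x$ or $y$ is an eye, then $x<y$ iff
$\varphi_1(x)<\varphi_1(y)$ and $\varphi_2(x)<\varphi_2(y)$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{L:drawing}
If $\varphi$ is a drawing of $L$, then $L$ has an order embedding into
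$\mathbb R^2$ for which
\begin{equation}\label{E:left}
 x\lft y\quad\text{implies}\quad
 \varphi_1(x)\leq\varphi_1(y)\ \text{ and }\ \varphi_2(x)\geq\varphi_2(y).
\end{equation}
In particular, $L$ is planar.
\end{lemma}

\begin{proof}
Keep the elements of $K$ in place, and move each eye from its position
$\vv{s,t}$ to $\vv{s-\gamma t,\,t-\gamma s}$, where $\gamma>0$ is so small that
all strict inequalities between corresponding coordinates persist. By (D2), an
eye can share a coordinate only with another eye, and by (D3), two such eyes are
incomparable. If their positions are $\vv{s,t}$ and $\vv{s,t'}$, with $t<t'$,
then $s-\gamma t>s-\gamma t'$, so their new positions are incomparable.
Similarly for a common second coordinate. Thus we obtain an order embedding, and
\eqref{E:left} holds by the choice of $\gamma$.
\end{proof}

\section{The construction}\label{S:construction}

Let $P$ be a poset with $m>0$ elements and $c$ covering pairs. We name its
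elements $1,\dots,m$, in an arbitrary manner; $p\prec q$ always refers to the
order of $P$. Form the grid
\[
 G=\{0,1,\dots,3m\}\times\{0,1,\dots,2m\}.
\]
For $p$, $q\in P$, the \emph{block} $G_{pq}$ is the interval from
$\vv{3p-3,2q-2}$ to $\vv{3p,2q}$. It consists of six unit squares. Its two inner
points form the edge
\[
 I_{pq}=\{\vv{3p-2,2q-1},\ \vv{3p-1,2q-1}\},
\]
and they belong to no other block.

\emph{First step.} We double $I_{pq}$ for all $p\prec q$. That is, we replace
each point $w$ of these edges by two elements, $w^0$ and $w^1$, and put
$\eps(w^j)=j$. Let $K$ be the resulting set and let $\pi\colon K\to G$ be the
natural map; we say that $x$ lies \emph{over} $\pi x$. Define $x\leq y$ iff
$\pi x\leq\pi y$ and, in case $x$ and $y$ lie over the same doubled edge,
$\eps(x)\leq\eps(y)$. The doubled edges are disjoint and convex, so this is an
ordering. It is immediate from the definition that $K$ is a lattice, that $\pi$
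is a homomorphism, and that the following rule and its dual hold:
\begin{enumerate}
\item[(R)] If $x\wedge y$ lies over a doubled edge $I$, then $\eps(x\wedge y)$
is the minimum of $\eps$ on those of $x$, $y$ that lie over $I$; it is $1$ if
neither does.
\end{enumerate}

\emph{Second step.} If $I=\{u,v\}$ is a doubled edge, $u<v$, then
$\{u^0,u^1,v^0,v^1\}$ is a square of $K$; indeed, an element above $u^0$ and not
over $I$ is above $u^1$, and dually. We call these squares \emph{small}. The
blocks $G_{pp}$ contain no doubled points, so their unit squares are squares of
$K$; we call these \emph{large}. Let $L(P)$ be obtained from $K$ by adding an
eye to every small and every large square, see Figure~\ref{F:blocks}. Then
\begin{equation}\label{E:size}
 |L(P)|=(3m+1)(2m+1)+6m+3c=6m^2+11m+3c+1.
\end{equation}

\begin{figure}[htb]
\centering
\begin{tikzpicture}[x={(0.85cm,0.85cm)},y={(-0.85cm,0.85cm)},
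 pt/.style={circle,draw,fill=white,inner sep=1.3pt},
 ey/.style={circle,draw,fill=black,inner sep=1.3pt}]
\foreach \s in {0,1,2,3} {\draw (\s,0)--(\s,2);}
\foreach \t in {0,1,2} {\draw (0,\t)--(3,\t);}
\foreach \s in {0,1,2} {\foreach \t in {0,1}
 {\draw (\s,\t)--(\s+1,\t+1); \node[ey] at (\s+0.5,\t+0.5) {};}}
\foreach \s in {0,1,2,3} {\foreach \t in {0,1,2} {\node[pt] at (\s,\t) {};}}
\foreach \s in {0.5,1.5,2.5} {\node at (\s,-0.22) {$p$};}
\foreach \t in {0.5,1.5} {\node at (-0.22,\t) {$p$};}
\end{tikzpicture}
\qquad
\begin{tikzpicture}[x={(0.85cm,0.85cm)},y={(-0.85cm,0.85cm)},
 pt/.style={circle,draw,fill=white,inner sep=1.3pt},
 ey/.style={circle,draw,fill=black,inner sep=1.3pt}]
\foreach \s in {0,1,2,3} {\draw (\s,0)--(\s,2);}
\draw (0,0)--(3,0) (0,2)--(3,2);
\draw (0,1)--(1,0.7)--(2,0.7) (1,1.3)--(2,1.3)--(3,1) (1,0.7)--(2,1.3);
\foreach \s in {0,1,2,3} {\node[pt] at (\s,0) {}; \node[pt] at (\s,2) {};}
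\foreach \s in {0,3} {\node[pt] at (\s,1) {};}
\foreach \s in {1,2} {\node[pt] at (\s,0.7) {}; \node[pt] at (\s,1.3) {};}
\node[ey] at (1.5,1) {};
\foreach \s in {0.5,1.5,2.5} {\node at (\s,-0.22) {$p$};}
\foreach \t in {0.5,1.5} {\node at (-0.22,\t) {$q$};}
\end{tikzpicture}
\caption{The parts of $L(P)$ arising from $G_{pp}$ and from $G_{pq}$, for
$p\prec q$. The eyes are black. All other blocks are unchanged.}
\label{F:blocks}
\end{figure}

\begin{lemma}\label{L:planar}
$L(P)$ has a drawing $\varphi$ such that, for all $x\in L(P)$,
\begin{equation}\label{E:round}
 \pi(x_*)=\lfloor\varphi(x)\rfloor,\qquad
 \pi(x^*)=\lfloor\varphi(x)+\vv{\tfrac12,\tfrac12}\rfloor,
\end{equation}
where integer parts are taken componentwise.
\end{lemma}

\begin{proof}
Let $x\in K$ and $\pi x=\vv{s,t}$. Count the doubled edges whose two points have
second coordinate $t$ and first coordinate less than $s$; add $\eps(x)$ if $x$
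lies over a doubled edge; and call the result $\eta(x)$. Then
$0\leq\eta(x)\leq m-1$. With $\delta=1/(2m)$, define
\[
 \varphi(x)=\vv{s,\ t+\delta\eta(x)}.
\]
For the eye $e$ of a small square, let $\varphi(e)$ be the midpoint of
$\varphi(e_*)$ and $\varphi(e^*)=\varphi(e_*)+\vv{1,\delta}$. For the eye $e$ of
a large square, let $\varphi(e)=\pi(e_*)+\vv{\frac12,\frac12}$. Since
$\delta\eta<\frac12$, the map $\varphi$ is one-to-one and satisfies
\eqref{E:round} and (D2).

\emph{Re:} (D1). Let $x$, $y\in K$. Only the case $\pi x=\vv{s,t}$,
$\pi y=\vv{s',t}$, $s\leq s'$, requires attention. If $x$ and $y$ lie over the
same doubled edge, then $\eta(x)\leq\eta(y)$ iff $\eps(x)\leq\eps(y)$.
Otherwise, both $x\leq y$ and $\eta(x)\leq\eta(y)$ hold.

\emph{Re:} (D3). Each coordinate of an eye $e$ lies strictly between the
corresponding coordinates of $e_*$ and $e^*$. So $x<y$ implies the two strict
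inequalities. Conversely, assume these inequalities. Then
$\varphi_1(x^*)\leq\varphi_1(y_*)$, since the values of $\varphi_1$ lie in
$\frac12\mathbb Z$. If neither $x$ nor $y$ is the eye of a large square, the
same argument, with $\delta$ as the unit, yields
$\varphi_2(x^*)\leq\varphi_2(y_*)$, and so $x^*\leq y_*$ by (D1). Otherwise, we
use that all values of $\varphi_2$ have fractional part at most $\frac12$; by
\eqref{E:round}, this gives $\pi(x^*)\leq\pi(y_*)$. One of these two points is
not doubled, so again $x^*\leq y_*$. In both cases, $x<y$.
\end{proof}

\begin{lemma}\label{L:2mod}
$L(P)$ and its dual are planar and $2$-modular.
\end{lemma}

\begin{proof}
Take the embedding provided by Lemmas~\ref{L:drawing} and~\ref{L:planar}. Let
$x\lft y\lft z$, and use the notation \eqref{E:oi}. By \eqref{E:left} and
\eqref{E:round}, along the sequence $\pi(x_*)$, $\pi(y_*)$, $\pi(z_*)$, the
first coordinate weakly increases and the second weakly decreases. So
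$\pi(x_*\wedge y_*)$ has the same second coordinate as $\pi(y_*)$, and
$\pi(y_*\wedge z_*)$ has the same first coordinate as $\pi(y_*)$. By
\eqref{E:ops} and the dual argument,
\begin{equation}\label{E:local}
 \pi o=\pi(y_*)\qquad\text{and}\qquad\pi i=\pi(y^*).
\end{equation}
We verify the conditions of Proposition~\ref{P:criterion}.

\emph{Case 1: $y\in K$.} By \eqref{E:local}, the elements $o\leq y\leq i$ lie
over one point of $G$. Hence $o=y$ or $o\prec y=i$, which gives (T1). If $o=y$,
then $y$ is below both $x'$ and $z'$, so (T2) is vacuous. If $y=i$, then (T2) is
trivial.

\emph{Case 2: $y$ is an eye.} Whether its square is small or large, $y_*$ is the
least element over $\pi(y_*)$ and $y^*$ is the greatest element over $\pi(y^*)$.
Since $o\leq y_*$ and $y^*\leq i$, it follows from \eqref{E:local} that $o=y_*$
and $i=y^*$. This gives (T1). For (T2), let, say, $y\leq x'$ and $y\nleq z'$.
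Since $x\nleq y$, we have $y<x'$, and so $y^*\leq x'$. Since $z\nleq y$, we have
$y_*<z'$, so $z'$ is above an upper cover of $y_*$, which must be a corner $a$
of the square of $y$. Therefore, $y\vee(x'\wedge z')\geq y\vee a=i$.

So $L(P)$ is $2$-modular. Finally, the map $\vv{s,t}\mapsto\vv{3m-s,2m-t}$,
together with $\eps\mapsto1-\eps$, induces an isomorphism between the dual of
$L(P)$ and the lattice constructed from the same poset $P$ with each element $p$
renamed $m+1-p$. The naming was arbitrary, so the dual is $2$-modular as well.
\end{proof}

\section{Congruence lattices}\label{S:con}

We keep the notation of Section~\ref{S:construction}. In the first factor of
$G$, we give the color $p$ to the three edges between $3p-3$ and $3p$; in the
second factor, to the two edges between $2p-2$ and $2p$. Each edge of $G$
inherits a color from the factor in which its endpoints differ.

Let $[x,y]$ be a prime interval of $K$. Since $\pi$ is a surjective
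homomorphism, either $[\pi x,\pi y]$ is an edge of $G$, or $\pi x=\pi y$ is a
point of a doubled edge $I_{pq}$. We give $[x,y]$ the color of $[\pi x,\pi y]$
in the first case, and the color $p$ in the second. Note that all four prime
intervals of a small or large square have the same color.

\begin{lemma}\label{L:con}
$\Con L(P)$ is isomorphic to the lattice of hereditary subsets of $P$.
\end{lemma}

\begin{proof}
A congruence of $K$ is determined by the prime intervals it collapses, and every
color occurs. So, by Lemma~\ref{L:admissible}, it is enough to establish two
statements:
\begin{enumerate}
\item[(i)] For every admissible congruence $\Theta$ of $K$, there is a
hereditary set $H\subseteq P$ such that $\Theta$ collapses exactly the prime
intervals with color in $H$.
\item[(ii)] Every hereditary subset of $P$ arises in this way.
\end{enumerate}

\emph{Re:} (i). Let $[x,y]$ be a prime interval with $\pi x=\vv{s,t}$ and
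$\pi y=\vv{s+1,t}$. The boundary points of $G$ are not doubled, and
\[
 x\wedge\vv{s+1,0}=\vv{s,0},\qquad x\vee\vv{s+1,0}=y.
\]
So $[x,y]$ is perspective to the boundary edge $[\vv{s,0},\vv{s+1,0}]$.
Symmetrically, a prime interval over an edge of the other direction is
perspective to the corresponding edge $[\vv{0,t},\vv{0,t+1}]$. There are three
boundary edges of the first kind and two of the second kind with color $p$. By
admissibility on the six large squares of $G_{pp}$, the congruence $\Theta$
collapses all five or none. By admissibility on the small square over
$I_{pq}=\{u,v\}$, each of $[u^0,u^1]$ and $[v^0,v^1]$ is collapsed iff
$[u^0,v^0]$ is. So $\Theta$ collapses all the prime intervals of color $p$ or
none of them.

Let $H$ be the set of collapsed colors, let $q\in H$, and let $p\prec q$. Then
$\Theta$ collapses the interval from $\vv{3p-2,2q-2}$ to $\vv{3p-2,2q}$, since
it is perspective to the interval from $\vv{0,2q-2}$ to $\vv{0,2q}$. The former
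contains $[u^0,u^1]$, where $u=\vv{3p-2,2q-1}$. Hence $p\in H$.

\emph{Re:} (ii). Let $H$ be hereditary. Let $\alpha$ be the congruence of $G$
obtained by collapsing, in both factors, the edges with color in $H$. Let $W$ be
the union of the doubled edges $I_{pq}$ with $p\notin H$. For such an edge,
$q\notin H$ also holds, and all the edges of $G$ meeting $I_{pq}$ have color $p$
or $q$. So every point of $W$ is an $\alpha$-class by itself.

For $x$, $y\in K$, let $x\equiv y$ mean that either $x=y$, or $\pi x$ and
$\pi y$ are congruent modulo $\alpha$ and lie outside $W$. This is an
equivalence relation. Let $x\equiv y$, $x\neq y$, and $w\in K$. The points
$\pi(x\wedge w)$ and $\pi(y\wedge w)$ are congruent modulo $\alpha$. If they lie
outside $W$, then $x\wedge w\equiv y\wedge w$. Otherwise, they coincide and
belong to a doubled edge $I\subseteq W$. Neither $x$ nor $y$ lies over $I$, so
$x\wedge w=y\wedge w$, by (R). Joins are treated dually.

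Thus $\equiv$ is a congruence. It collapses exactly the prime intervals with
color in $H$, and therefore it is admissible.
\end{proof}

\begin{theorem}\label{T:main}
Let $D$ be a finite distributive lattice with $m>0$ join-irreducible elements.
Then there is a planar lattice $L$ such that $\Con L\cong D$, both $L$ and its
dual are $2$-modular, and
\[
 |L|\leq\tfrac{27}{4}m^2+11m+1.
\]
\end{theorem}

\begin{proof}
Let $P=\J(D)$, the poset of join-irreducible elements of $D$, and apply
Lemmas~\ref{L:2mod} and~\ref{L:con} to $L=L(P)$. The covering graph of $P$ has
no triangles, so $c\leq m^2/4$, by Mantel's theorem. Now the bound follows from
\eqref{E:size}.
\end{proof}

A finite modular lattice has a Boolean congruence lattice, and a finite Boolean
lattice is isomorphic to its own congruence lattice. So we know the best
modularity rank for each $D$:

\begin{corollary}\label{C:rank}
Let $D$ be a finite distributive lattice. The least modularity rank of a finite
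lattice $L$ with $\Con L\cong D$ is $1$ if $D$ is Boolean, and $2$ otherwise.
\end{corollary}

The exponent $2$ in the size cannot be lowered even for arbitrary lattices, by
G. Gr\"atzer, I. Rival, and N. Zaguia \cite{GRZ}. For planar lattices, the bound
is sharp up to a constant factor. Indeed, up to isomorphism, there are
$2^{O(N)}$ planar graphs with at most $N$ vertices, see G. Tur\'an \cite{gT84},
and each has at most $2^{3N}$ orientations; while there are at least
$2^{\lfloor m^2/4\rfloor}/m!$ posets with $m$ elements.

\section{The semimodular case}\label{S:semimodular}

Following \cite{GK3}, a planar semimodular lattice is \emph{rectangular} if each
of its two boundary chains contains exactly one doubly irreducible element other
than $0$ and $1$, and these two elements are complementary.

Let $P$, $m$, and $c$ be as before. Put $N=m+c$, and let $C$ be the chain of
integers from $-m$ to $N$. We color the edges of $C$ as follows. For $p\in P$,
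the edge $[-p,-p+1]$ has color $p$. We cut $[0,N]$ into $m$ consecutive
\emph{segments}, one for each $q\in P$. The segment of $q$ begins with an edge
of color $q$, which is followed by one edge of color $p$ for each $p\prec q$.
Let $B$ consist of $-m,\dots,0$ and the endpoints of the segments, so that
$|B|=2m+1$. For $s\in C$, let $\hat s$ be the least element of $B$ with
$s\leq\hat s$.

In this section,
\[
 K=\{\,\vv{s,t}\in C^2\mid s=t\ \text{ or }\ s\wedge t\in B\,\}.
\]
For every $\vv{s,t}\in C^2$, there is a least element of $K$ above it, namely,
\begin{equation}\label{E:cl}
 \cl\vv{s,t}=\vv{\hat s\wedge(s\vee t),\ \hat t\wedge(s\vee t)}.
\end{equation}
Indeed, let $s\leq t$. The right side is then $\vv{\hat s\wedge t,t}\in K$; and
if $\vv{s,t}\leq\vv{s',t'}\in K$, then either $s'\geq t'\geq t$, or $s'\in B$
and so $s'\geq\hat s$. Hence $K$ is a lattice. Its meets are formed
componentwise, and its joins by applying $\cl$ to the componentwise joins.

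If $s$, $t<N$ and $s\wedge t<0$, then $\{s,s+1\}\times\{t,t+1\}$ is contained in
$K$, and so it is a square of $K$. We add an eye to it if the edges $[s,s+1]$
and $[t,t+1]$ have the same color. Let $S(P)$ be the resulting lattice. There
are at most $2|C|$ eyes and $|K|\leq(2|B|+1)|C|$, so
\begin{equation}\label{E:size2}
 |S(P)|\leq(4m+5)(2m+c+1).
\end{equation}
We get a drawing $\varphi$ of $S(P)$ by leaving the elements of $K$ in place and
putting each eye at the center of its square. We use the embedding given by
Lemma~\ref{L:drawing}. Interchanging the two coordinates is an automorphism of
$S(P)$ that reverses the relation $\lambda$.

\begin{lemma}\label{L:rect}
$S(P)$ is a rectangular lattice.
\end{lemma}

\begin{proof}
For $\vv{s,t}\in C^2$, put
\[
 h\vv{s,t}=(s\vee t)+|\{\,b\in B\mid b<s\wedge t\,\}|.
\]
Raising one coordinate by $1$ raises $h$ by at most $1$, and applying $\cl$ does
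not change $h$. Moreover, $h$ is strictly isotone on $K$: if
$\vv{s,t}<\vv{s',t'}$ in $K$ and $s\vee t=s'\vee t'$, then
$s\wedge t<s'\wedge t'\leq s\vee t$, so $s\wedge t\in B$, and the second summand
increases.

If $x=\vv{s,t}$ has two distinct upper covers in $K$, then they are
$\cl\vv{s+1,t}$ and $\cl\vv{s,t+1}$. At their join, $\cl\vv{s+1,t+1}$, the value
of $h$ is at most $h(x)+2$, so the join covers both. In $S(P)$, any further pair
of upper covers of an element consists of two atoms of an interval
$[e_*,e^*]\cong M_3$, and again their join covers both. For a finite lattice,
this covering condition is equivalent to semimodularity.

The left boundary chain consists of the elements with nothing to their left,
that is, of the $\vv{-m,t}$, $t\in C$, and the $\vv{b,N}$, $b\in B$. For
$-m<t<N$, the element $\vv{-m,t}$ is the meet of $\vv{-m+1,t}$ and
$\vv{-m,t+1}$. For $-m<b<N$, the element $\vv{b,N}$ is the join of $\vv{-m,N}$
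and $\vv{b,-m}$. Apart from the bounds, this leaves $\vv{-m,N}$, which is doubly
irreducible. Its counterpart on the right boundary is its complement
$\vv{N,-m}$.
\end{proof}

\begin{lemma}\label{L:2mod2}
$S(P)$ is $2$-modular.
\end{lemma}

\begin{proof}
Let $x\lft y\lft z$. By \eqref{E:ops} and \eqref{E:left}, $x\wedge y$ has the
same second coordinate as $y_*$, and $y\wedge z$ has the same first coordinate
as $y_*$. So $o=y_*$. Thus (T1) holds, and (T2) is vacuous for $y\in K$.

Let $y$ be an eye, $y_*=\vv{s,t}$. By symmetry, we may assume that $t<0$. By
\eqref{E:left}, $\varphi_2(z)\leq t+\frac12$. If $\varphi_2(z)\leq t$, then
$z'\leq\vv{N,t}$. Otherwise, $z$ is an eye with $z_*=\vv{s',t}$, $s'\geq s$, and
so $z'=z$. In both cases, $y\nleq z'$ and $y\vee z'\leq\vv{N,0}$.

So the hypothesis of (T2) means that $y\leq x'$, and then
$i=x'\wedge(y\vee z')$. The ideal generated by $\vv{N,0}$ is a product of two
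chains with eyes added to some unit squares. It satisfies the covering condition
used in Lemma~\ref{L:rect} and its dual, so it is modular. It contains $y$,
$z'$, and $i$, and $y\leq i$. Therefore,
\[
 i=i\wedge(y\vee z')=y\vee(i\wedge z')\leq y\vee(x'\wedge z'),
\]
and Proposition~\ref{P:criterion} applies.
\end{proof}

\begin{lemma}\label{L:con2}
$\Con S(P)$ is isomorphic to the lattice of hereditary subsets of $P$.
\end{lemma}

\begin{proof}
We call $C\times\{-m\}$ and $\{-m\}\times C$ the \emph{axes} of $K$, and color
their edges as in $C$. Let $x=\vv{s,t}\prec y$ in $K$. If $y$ has a larger first
coordinate than $x$, then $[x,y]$ is perspective to
$[\vv{s,-m},\vv{s+1,-m}]$; symmetrically for the second coordinate. So a
congruence of $K$ is determined by the edges of the axes that it collapses.

Each edge of color $p$ on one axis is linked, by a square with an eye, to the
edge $[-p,-p+1]$ of the other axis; in particular, the two edges $[-p,-p+1]$ are
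linked to each other. Edges of different colors are never linked. Hence a
congruence $\Theta$ of $K$ is admissible iff, for some $H\subseteq P$, it
collapses exactly those edges of the axes whose color is in $H$. By
Lemma~\ref{L:admissible}, it remains to show that the sets $H$ that occur are
the hereditary ones.

Let $H$ occur, let $q\in H$, and let $[b,b']$ be the segment of $q$. Then
$\vv{b,-m}\equiv\vv{b+1,-m}$ modulo $\Theta$. Joining with $\vv{-m,N}$, we get
$\vv{b,N}\equiv\vv{b',N}$; meeting this with $\vv{N,-m}$, we get
$\vv{b,-m}\equiv\vv{b',-m}$. So $p\in H$, for all $p\prec q$.

Conversely, let $H$ be hereditary, and let $\alpha$ be the congruence of $C$
collapsing exactly the edges with color in $H$. The map $s\mapsto\hat s$
preserves $\alpha$. Indeed, let $[s,s+1]$ be collapsed. If $s<0$, then both
endpoints are fixed. If $s\notin B$, then both have the same image. In the
remaining case, $[s,s+1]$ is the first edge of a segment, the images are the
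endpoints of this segment, and the whole segment is collapsed, since $H$ is
hereditary. By \eqref{E:cl}, the map $\cl$ preserves $\alpha\times\alpha$. So
the restriction of $\alpha\times\alpha$ to $K$ is a congruence, and it yields
the set $H$.
\end{proof}

Taking $P=\J(D)$ in the three lemmas and in \eqref{E:size2}, we obtain:

\begin{theorem}\label{T:semimodular}
Let $D$ be a finite distributive lattice with $m>0$ join-irreducible elements.
Then $D$ is isomorphic to the congruence lattice of a rectangular, in
particular planar and semimodular, $2$-modular lattice with $O(m^3)$ elements.
\end{theorem}

By G. Gr\"atzer and E. Knapp \cite{GK4}, the size $O(m^3)$ is best possible for
rectangular lattices, even without the requirement of $2$-modularity.

\section{When is $M_3[L]$ a lattice?}\label{S:converse}

By \cite[Theorem~4]{GW}, if $L$ is $n$-modular, then $M_3[L]$ is a lattice, and
every congruence of $L$, embedded by $x\mapsto\vv{x,x,x}$, has a unique
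extension to $M_3[L]$. We now prove the converse for varieties. The analogous
fact for $M_3\otimes L$ follows from \cite[Proposition~6.7]{GW}. That result
does not suffice here, because $M_3[L]$ can be a lattice when $M_3\otimes L$ is
not; indeed, $M_3[L]$ is a lattice for every complete $L$.

\begin{theorem}\label{T:converse}
For a lattice variety $\V$, the following conditions are equivalent:
\begin{enumerate}
\item[(i)] $\V\subseteq\M_n$, for some $n>0$.
\item[(ii)] For all $L\in\V$, the poset $M_3[L]$ is a lattice and a
congruence-preserving extension of $L$.
\item[(iii)] $M_3[L]$ is a lattice, for all bounded $L\in\V$.
\end{enumerate}
\end{theorem}

\begin{proof}
We only have to prove that (iii) implies (i). Assume that (i) fails, and let
$L_0$ be the lattice freely generated in $\V$ by $x$, $y$, $z$. Then the
sequence $\tau_n=\vv{x,y,z}^{(n)}$ is strictly increasing. Let $L_{k+1}=\Id L_k$
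be the ideal lattice of $L_k$, identify the elements of $L_k$ with the principal
ideals, and let $L$ be the union of the $L_k$. Ideal lattices and directed
unions preserve identities, so $L$ is a bounded member of $\V$.

If $M_3[L]$ were a lattice, then the join $\tau$ of $\vv{x,0,0}$, $\vv{0,y,0}$,
and $\vv{0,0,z}$ would be the least balanced triple above $\vv{x,y,z}$. By
induction, $\tau_n\leq\tau$, for all $n$. Choose $k$ with $\tau\in L_k^3$. Let
$I_1$, $I_2$, $I_3$ be the ideals of $L_k$ generated by the first, the second,
and the third components of the $\tau_n$, respectively. The meet of two
components of $\tau_n$ is below the remaining component of $\tau_{n+1}$, so the
intersection of any two of these ideals is contained in the third. Thus
$\vv{I_1,I_2,I_3}$ is a balanced triple of $L_{k+1}$ between $\vv{x,y,z}$ and
$\tau$, and so it equals $\tau$. But then $\tau\leq\tau_n$, for some $n$, which
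contradicts $\tau_n<\tau_{n+1}\leq\tau$.
\end{proof}

\section{Varieties closed under tensor product}\label{S:tensor}

For finite lattices $A$ and $B$, the tensor product $A\otimes B$ is the lattice
of all \emph{bi-ideals} of $A\times B$. These are the hereditary subsets that
contain $(A\times\{0\})\cup(\{0\}\times B)$ and are closed under joins of pairs
with a common component, see \cite[Section~6]{GW}. The trivial variety
$\mathbf T$, the variety $\mathbf D$ of distributive lattices, and the variety
$\mathbf L$ of all lattices are closed under tensor product. Problem~1 of
\cite{GW} asks whether there are others; it is noted there that no other
finitely generated variety qualifies. The problem is posed for three notions of
closure, and we shall only need the weakest one, which concerns finite factors.

By a \emph{space}, we mean a finite set $X$ with a family $\Cl X$ of
\emph{closed} subsets that contains $\varnothing$ and $X$ and is closed under
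intersection. For spaces $X$ and $Y$, call $R\subseteq X\times Y$ closed if all
its sections, $\{\,x\mid\vv{x,y}\in R\,\}$ and $\{\,y\mid\vv{x,y}\in R\,\}$, are
closed. This defines a space $X\otimes Y$. The next lemma is a routine
translation of the definition of the tensor product.

\begin{lemma}\label{L:spaces}
$\Cl(X\otimes Y)\cong\Cl X\otimes\Cl Y$.
\end{lemma}

\begin{proof}
Write $\bar x$ for the closure of $\{x\}$. For a closed set $R$, the pairs
$\vv{U,V}$ of closed sets with $U\times V\subseteq R$ form a bi-ideal $I_R$. For
a bi-ideal $I$, let $R_I$ be the set of all $\vv{x,y}$ with
$\vv{\bar x,\bar y}\in I$. The section of $R_I$ at $y$ is the largest closed $U$
with $\vv{U,\bar y}\in I$, and symmetrically, so $R_I$ is closed. If
$U\times V\subseteq R_I$, with $U$ and $V$ closed, then joining over $x\in U$
and then over $y\in V$, we get $\vv{U,V}\in I$. If $R$ is closed and
$\vv{x,y}\in R$, then $\bar x\times\bar y\subseteq R$. So the isotone maps
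$R\mapsto I_R$ and $I\mapsto R_I$ are inverse to each other.
\end{proof}

A \emph{rule space} is a finite set with a set of rules $u,v\to w$, where $u$,
$v$, $w$ are distinct points. A subset is closed if, for each rule, it contains
$w$ whenever it contains the \emph{premises} $u$ and $v$. In particular, all
singletons are closed. Let $T$ be the rule space with three points and one rule.
A \emph{wedge} of two rule spaces is obtained from their disjoint union by
identifying a point of one with a point of the other, keeping all the rules.

\begin{lemma}\label{L:wedge}
If $Z$ is a wedge of the rule spaces $X$ and $Y$, then $\Cl Z$ is isomorphic to
an ideal of $\Cl X\otimes\Cl Y$.
\end{lemma}

\begin{proof}
Let $x_0$ and $y_0$ be the identified points, and regard $Z$ as the subset
$(X\times\{y_0\})\cup(\{x_0\}\times Y)$ of $X\times Y$. For $R\subseteq Z$, all
sections of $R$, except those at $x_0$ and at $y_0$, have at most one point. So
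$R$ is closed in $X\otimes Y$ iff these two sections are closed, that is,
iff $R$ is closed in $Z$. In particular, $Z$ is closed in $X\otimes Y$, and
$\Cl Z$ is the ideal it generates.
\end{proof}

\begin{lemma}\label{L:pentagon}
$\Cl T$ embeds into $N_5\otimes N_5$.
\end{lemma}

\begin{proof}
We have $N_5\cong\Cl X$, where $X=\{a,b,c\}$ has the closed sets $\varnothing$,
$\{b\}$, $\{c\}$, $\{a,b\}$, and $X$. Write $xy$ for $\vv{x,y}$, and let
$R=\{bb,ab,ba\}$. Inspection of the sections shows that the union of $R$ with
each of the seven sets
\[
 \varnothing,\quad\{aa\},\quad\{cb\},\quad\{cc\},\quad\{aa,cb\},\quad
 \{aa,cc\},\quad\{aa,ca,cb,cc\}
\]
is closed in $X\otimes X$. A closed set containing $R$, $cb$, and $cc$ contains
$ca$; and containing $ba$ and $ca$, it contains $aa$. So these seven closed sets
form a sublattice, which is isomorphic to $\Cl T$, for the rule $cb,cc\to aa$.
\end{proof}

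Let us call a rule space a \emph{tree} if it can be built by wedges from
one-point spaces and copies of $T$.

\begin{lemma}\label{L:trees}
The lattices $\Cl X$, where $X$ is a tree, generate the variety $\mathbf L$.
\end{lemma}

\begin{proof}
We compare lattice terms in the free lattice. A \emph{labeling} of a tree $X$
assigns to each point $w$ a term $\ell(w)$, so that
$\ell(w)\leq\ell(u)\vee\ell(v)$, for each rule $u,v\to w$. Then, for every term
$t$, the set
\[
 U(t)=\{\,w\in X\mid\ell(w)\leq t\,\}
\]
is closed. Let $f_X(t)$ be the value of $t$ in $\Cl X$ when each variable $x$ is
given the value $U(x)$. By induction on $t$, we have $f_X(t)\subseteq U(t)$.

For each term $s$, we construct a labeled tree $X$ and a point $r\in X$, the
\emph{root}, such that $\ell(r)=s$, $r\in f_X(s)$, and $r$ is not a premise of
any rule. If $s$ is a variable, take $X=\{r\}$. Now let $X_1$ and $X_2$, with
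roots $r_1$ and $r_2$, be constructed for $s_1$ and $s_2$.

For $s=s_1\wedge s_2$, identify $r_1$ and $r_2$ to a point $r$ and relabel it
$s$. This is a labeling, since $r$ is not a premise. For $s=s_1\vee s_2$, attach
$X_1$ and $X_2$ by their roots to the two premises of a copy of $T$, so that its
rule reads $r_1,r_2\to r$, and label the new point $r$ by $s$.

In both cases, the rules of $X_j$ are rules of $X$, and no label has increased.
By induction on $t$, it follows that $f_{X_j}(t)\subseteq f_X(t)$, for all terms
$t$. So $r_j\in f_X(s_j)$, for $j=1$, $2$, and therefore $r\in f_X(s)$. This
completes the construction.

If an inequality $s\leq t$ holds in $\Cl X$ for all trees $X$, then, in the tree
constructed for $s$, we have $r\in f_X(s)\subseteq f_X(t)\subseteq U(t)$. So
$s\leq t$ holds in the free lattice.
\end{proof}

\begin{theorem}\label{T:tensor}
Let $\V$ be a lattice variety such that $A\otimes B\in\V$, for all finite $A$,
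$B\in\V$. Then $\V$ is one of $\mathbf T$, $\mathbf D$, and $\mathbf L$.
\end{theorem}

\begin{proof}
Let $\V$ be nondistributive. Then it contains $N_5$ or $M_3$. By
\cite[Lemma~2.9 and Corollary~6.3]{GW}, the lattice
$M_3\otimes M_3\cong M_3[M_3]$ is not modular, so $N_5\in\V$ in either case. By
Lemma~\ref{L:pentagon}, $\Cl T\in\V$. By Lemma~\ref{L:wedge}, $\Cl X\in\V$, for
every tree $X$. By Lemma~\ref{L:trees}, $\V=\mathbf L$.
\end{proof}

\section{Discussion}\label{S:discussion}

The lattices of Theorem~\ref{T:main} lie in a variety much smaller than $\M_2$.
Let $X$ be a $k$-element subset of $L(P)$. The points $\pi(x_*)$ and $\pi(x^*)$,
$x\in X$, belong to a product $G'\subseteq G$ of two chains with at most $2k$
elements each. By \eqref{E:ops}, $X\cup\pi^{-1}(G')$ is a sublattice, so $X$
generates at most $8k^2+k$ elements. This bound does not depend on $P$. Hence
the lattices $L(P)$ generate a \emph{locally finite} self-dual subvariety of
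$\M_2$, whereas $\M_2$ is not locally finite, by \cite[Theorem~5]{fW02}.

\begin{problem}
Consider the lattice varieties $\V$ such that every finite distributive lattice
is isomorphic to $\Con L$ for some finite $L\in\V$. Is there a minimal one?
\end{problem}

Theorem~\ref{T:semimodular} achieves semimodularity at the cost of a factor $m$
in the size. For rectangular lattices, this cannot be avoided.

\begin{problem}
Is every finite distributive lattice with $m$ join-irreducible elements the
congruence lattice of a semimodular $2$-modular lattice, not necessarily planar,
with $O(m^2)$ elements?
\end{problem}

\end{document}
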